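\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}
\def\Dom{\operatorname{Dom}}
\def\Lip{\operatorname{Lip}}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\newtheorem{mthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{mrem}[mthm]{Remark}

\begin{document}
\title[Finite-summability by subdivision and perturbation]{Finite-summability for crossed products by subdivision and perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the result of Deeley, Goffeng and Lorenzo that the $K$-homology of a proper cocompact action on a CW-complex, with Azumaya coefficients, is represented by finitely summable unbounded cycles. We show that the final assertion of their main theorem is false, and that the cycles used to prove their theorem on nilpotent groups need not exist. We prove the nilpotent theorem for cellular actions, for smooth actions of torsion-free groups with polynomial distortion, and for actions on perfect spaces with a free dense orbit. For arbitrary continuous actions we leave it open.
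\end{abstract}
\maketitle

\section{Introduction}

Finite-summability is the form that finite dimensionality takes in spectral noncommutative geometry, so it matters which $K$-homology classes have finitely summable representatives. For spheres and finite complexes this question goes back to Douglas--Voiculescu \cite{DV} and Gong \cite{Go}. For noncommutative algebras there are positive results \cite{EN,GM} as well as obstructions \cite{Co,GM,Pu}.

The closest earlier work is that of Deeley, Goffeng and Lorenzo \cite{DGL} on crossed products $C(X)\rtimes\Gamma$. They pass to a proper action and represent its classes by Dirac operators, using a twisted version of the Baum--Higson--Schick theorem \cite{BHS}. They then return to $X$ by an unbounded Kasparov product, whose summability they study through Schr\"odinger operators.

We work instead with matrices indexed by a countable set, and use two lemmas. The first subdivides an arbitrary Fredholm module until its index set has polynomial growth. The second perturbs elements of the algebra until their commutators decay polynomially. No geometric $K$-homology, Weyl law, heat kernel estimate or unbounded Kasparov product is needed. We do not recover every statement of \cite{DGL}: one of them is false, and the proof of another depends on it. Section \ref{main} says exactly what is proved.

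Several ideas are borrowed. The subdivision uses a lattice Bott--Dirac operator and the open cone of coarse geometry, cf.\ \cite{HR}. The perturbation uses Arveson's convexity argument \cite{Ar}. It resembles the use of Kadison transitivity in \cite{BK} and, in the commutative case, a theorem of Matou\v{s}kov\'a \cite{Ma}. Lifting Fredholm modules under a polynomial growth condition appears in \cite{SWW}. Dual Dirac elements of nilpotent groups and actions of polynomial distortion are treated in \cite{FGM}, and we use the dual Dirac element for the same purpose as \cite{DGL}. The need for equicontinuity is familiar from \cite{HSWZ}, and our counterexample is an index theoretic form of the exponential filling area in Sol, see \cite{Gr}.

\section{Main results}\label{main}

As in \cite{DGL}, an unbounded cycle $(H,D)$ on a $C^*$-algebra $A$ is \emph{finitely summable} if there are $p$ and some dense $*$-subalgebra whose elements $a$ preserve $\Dom D$, have $[D,a]$ bounded, and have $a(1+D^2)^{-p/2}$ of trace class. For cycles of order $m$ one only asks that $[D,a](1+D^2)^{-1/2+1/2m}$ is bounded. All cycles that we construct have order $1$. Azumaya bundles are locally trivial bundles of matrix algebras, as in \cite[Section 7]{DGL}.

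Suppose that the $\gamma$-element of $\Gamma$ has a geometric model. That is, $\gamma=\beta\otimes\alpha$ factors through $C_0(Z,\mathcal A)$ with $\alpha\otimes\beta=1$, for an Azumaya bundle $\mathcal A$ on a proper $\Gamma$-finite $\Gamma$-CW-complex $Z$. Let $\Gamma$ act on a finite CW-complex $X$ so that $X\times Z$ is a $\Gamma$-finite $\Gamma$-CW-complex. Theorem 4 of \cite{DGL} makes three assertions.
\begin{enumerate}
\item[(A1)] Each class in $K^*(C_0(X\times Z,\mathcal A)\rtimes\Gamma)$ has a finitely summable unbounded representative.
\item[(A2)] So does each class in $\gamma K^*(C(X)\rtimes\Gamma)$, up to the isomorphism given by $\alpha$.
\item[(A3)] For Lipschitz actions, if $\beta$ is given by a potential $V$ of order $m$ and $X\times Z$ is equivariantly spin$^c$, each such class is represented by a spectral triple of order $m$ on $\Lip(X)\rtimes_{\rm alg}\Gamma$ whose operator is a twisted Dirac operator on $X\times Z$ plus $V$.
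\end{enumerate}

\begin{mthm}\label{proper}
Let $\Gamma$ be countable, $Y$ a proper $\Gamma$-finite $\Gamma$-CW-complex and $\mathcal A\to Y$ an equivariant Azumaya bundle. Every class in $K^*(C_0(Y,\mathcal A)\rtimes\Gamma)$ is represented by a finitely summable unbounded cycle. In particular, {\rm(A1)} and {\rm(A2)} hold.
\end{mthm}

\begin{mthm}\label{counter}
Let $\Z$ act on $\T^2$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with implementing unitary $u$. Then {\rm(A3)} fails. Moreover, some class in $K^0(C(\T^2)\rtimes\Z)$ is not represented by any unital finitely summable spectral triple, of any order, whose algebra contains $u$ and a dense subalgebra of $C(\T^2)$.
\end{mthm}

The gap is in \cite[Subsection 8.1]{DGL}. There a commutator bound for pullbacks along proper maps is applied to the projection $X\times Z\to X$, which is not proper.

Theorem 7 of \cite{DGL} states that every class in $K^*(C(X)\rtimes\Gamma)$ has a unital finitely summable unbounded representative when $\Gamma$ is finitely generated and nilpotent and $X$ is a finite CW-complex. Its proof uses the triples of (A3), which Theorem \ref{counter} excludes. We prove the following cases.

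\begin{mthm}\label{nil}
Let a finitely generated group $\Gamma$ act on a compact metrizable space $X$. Every class in $K^*(C(X)\rtimes\Gamma)$ is represented by a unital finitely summable unbounded cycle in each of these cases.
\begin{enumerate}
\item[(a)] $\Gamma$ is nilpotent, $X$ is a finite CW-complex, and the action factors through a finite group. This includes all finite $\Gamma$-CW-complexes.
\item[(b)] $\Gamma$ is nilpotent and torsion-free, and acts smoothly on a closed manifold $X$ with $\Lip(g)$ bounded by a polynomial in the word length of $g$. Here the dense subalgebra can be taken to be $\Lip(X)\rtimes_{\rm alg}\Gamma$.
\item[(c)] $\Gamma$ has polynomial growth, $X$ has no isolated points, and some orbit is free and dense.
\end{enumerate}
\end{mthm}

\begin{mrem}
Theorem \ref{nil} falls short of \cite[Theorem 7]{DGL}. For an arbitrary continuous action and an unspecified dense subalgebra, we neither prove nor disprove that statement. Theorem \ref{counter} does not refute it, since case (c) covers the same action.
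\end{mrem}

Section \ref{prel} contains the matrix estimates and Section \ref{two} the two lemmas. Section \ref{models} applies them to proper actions. The theorems are proved in Section \ref{proofs}, and Section \ref{ex} gives examples.

\section{Preliminaries on matrices and cycles}\label{prel}

Let $S$ be a countable set with a weight $N:S\to[1,\infty)$, and let $H=\ell^2(S)\otimes\C^k$. Functions on $S$ act by multiplication. An \emph{edge} of a bounded operator $T$ is a pair $(s,s')$ with $T_{ss'}\ne0$. The \emph{increments} of a function $f$ along $T$ are the numbers $|f(s)-f(s')|$ for edges $(s,s')$. We call $f$ \emph{slow} along $T$ if they are bounded and tend to $0$ as $\max(N(s),N(s'))\to\infty$.

Let $J$ be the norm closure of the operators of the form $1_{N\le R}T1_{N\le R}$. We write $T\equiv T'$ if $T-T'\in J$, and $T\ge c$ mod $J$ if $T+T'\geq c$ for some $T'\in J$.

\begin{lemma}\label{bern}
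Let $f:S\to\R$. If the increments of $f$ along $T$ are at most $\delta$, then $\|[T,f]\|\le\delta\|T\|$. If $f$ is slow along $T$, then $[T,f]\in J$. If $N$ has bounded increments and $f$ has increments $O(N^a)$, then $[T,f]N^{-a}$ is bounded.
\end{lemma}

\begin{proof}
Between finitely supported vectors, the coefficients of $e^{itf}Te^{-itf}$ are trigonometric sums with frequencies in $[-\delta,\delta]$. Bernstein's inequality gives the first claim. For the second, apply it to $T-1_{N\le R}T1_{N\le R}$. For the third, apply it to the operators $T1_{2^j\le N<2^{j+1}}$, whose ranges have bounded overlap.
\end{proof}

Let a separable $C^*$-algebra $A$ act on $H$, with all $a1_{N\le R}$ compact. A bounded self-adjoint $G$, odd in the graded case, is \emph{elliptic} if it commutes with $A$ modulo compacts and $G^2\ge c$ mod $J$ for some $c>0$. Its class $[G]\in K^*(A)$ is that of $\chi(G)$, where $\chi$ is odd, continuous and equal to $1$ on $[\sqrt c,\infty)$. Tensor products are graded, with the usual conventions for odd cycles.

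We use the Connes--Skandalis criterion \cite{CS}, \cite[18.4]{Bl}. A self-adjoint cycle $(E_1\otimes H_2,G)$ is the product of self-adjoint cycles $(E_1,F)$ and $(H_2,F_2)$ if two conditions hold. The maps $T_\xi:\eta\mapsto\xi\otimes\eta$ must intertwine $F_2$ and $G$, in the graded sense and modulo compacts, for a total set of $\xi\in E_1$. Also $a^*[F,G]_+a\ge0$ must hold modulo compacts. For $R_t=(t^2+G^2)^{-1}$ we have
\begin{equation}\label{pos}
[F,GR_t]_+=R_t\big(t^2[F,G]_++G[F,G]_+G\big)R_t.
\end{equation}
Integrating over $t>0$ shows that, in any $C^*$-algebra where $G$ is invertible, $[F,G]_+\ge0$ implies $[F,\operatorname{sign}G]_+\ge0$. Intertwining also passes to continuous functions. Hence both conditions can be checked on elliptic operators, with positivity taken mod $J$, before applying $\chi$.

\begin{lemma}\label{lift}
Let $G$ be elliptic and let $N$ have bounded increments along $G$. Suppose that, for some $q$, $A$ has a self-adjoint set of generators $a$ such that $N$ has bounded increments along $a$, $[G,a]N$ is bounded and $aN^{-q}$ is of trace class. Then $D=\frac12(NG+GN)$ is a finitely summable unbounded cycle representing $[G]$.
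\end{lemma}

\begin{proof}
The operator $D$ is symmetric on $\Dom N$, and $D-GN$ is bounded. Ellipticity gives $\|\eta\|\le C(\|G\eta\|+\|N^{-1}\eta\|)$. Put $\theta_R=(1-N/R)_+$. By Lemma \ref{bern}, $(N^{l-1}\theta_RD-GN^l\theta_R)N^{1-l}$ is bounded uniformly in $R$ for each $l\ge1$. Take $\eta=N^l\theta_R\xi$ and let $R\to\infty$. We find that $\xi\in\Dom N^l$ whenever $\xi\in\Dom D^*$ and $\xi,D^*\xi\in\Dom N^{l-1}$.

Thus $D$ is self-adjoint and $\Dom D^l\subseteq\Dom N^l$. So $N^l(1+D^2)^{-l/2}$ is bounded, which gives summability. The commutator $[D,a]$ differs from $[G,a]N+G[N,a]$ by a bounded operator, so it is bounded.

Finally, $[G,D]_+-2GNG$ is bounded, so $[G,D]_+\ge-C$. Put $F_D=D(1+D^2)^{-1/2}$. Integrating \eqref{pos} with $(G,D,1+t^2)$ in place of $(F,G,t^2)$ gives $[G,F_D]_+\ge-C(1+D^2)^{-1/2}\equiv0$. Hence the segment from $G$ to $F_D$ consists of elliptic operators.
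\end{proof}

\section{Subdivision and perturbation}\label{two}

Let $A$ act as above on $H_0=\ell^2(S_0)\otimes\C^k$, with weight $\ell$, and let $F$ be elliptic with $F^2\equiv1$. Let $\mu:S_0\to\R^m$ be slow along $F$ and bounded on the same subsets as $\ell$. Assume either that $A$ commutes with $\mu$, or that the sets $\{\ell\le R\}$ are finite and $\mu$ is slow along a set of generators of $A$. Put
\[
S=\Z^m\times S_0,\qquad N(y,s)=(|y|+\ell(s))^{1/2},\qquad H=\ell^2(\Z^m)\otimes\Lambda^*\C^m\otimes H_0,
\]
with $A$ and $F$ acting on the last factor.

\begin{lemma}[Subdivision]\label{sub}
There are an elliptic operator $G$ on $H$, a set $\Omega\subseteq S$ and a function $\tilde\mu:S\to\R^m$ with the following properties.
\begin{enumerate}
\item $[G]=\pm[F]$, with a sign depending only on $m$, and $N$ has bounded increments along $G$.
\item On $\Omega$, the weights $N$ and $\ell$ are bounded on the same subsets.
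\item Each edge of $G$ either preserves the $S_0$-coordinate, or lies over an edge of $F$ and has both ends in $\Omega$.
\item $|\tilde\mu-\mu|\le2\cdot1_\Omega$, and $\tilde\mu$ has increments $O(N^{-3/2})$ along $G$.
\end{enumerate}
They are invariant under any group of permutations of $S_0$ preserving $\ell$, $\mu$ and $F$.
\end{lemma}

\begin{proof}
Choose an increasing, concave, unbounded function $\rho$ with $0\le\rho(t)\le\log(1+t)$, growing so slowly that $|\mu(s)|\le\rho(t)+2$ implies $\ell(s)\le C+\sqrt t$. With $0/0=0$, put
\[
w=\rho(|y|)\frac y{|y|},\qquad u=w-\mu,\qquad v=\frac u{\max(1,|u|)},\qquad\kappa=1-|v|,\qquad\Omega=\{|u|<2\}.
\]
Then (2) holds, and $\ell\le C+\sqrt{|y|}$ on $\Omega$. Let $\tau_i$ be the unit shifts of $\Z^m$ and $\varepsilon_i$ the exterior multiplications. Define
\[
K_i=\tfrac12(1-v_i)+\tfrac12\tau_i(1+v_i),\qquad K(v)=\sum_i(\varepsilon_iK_i+\varepsilon_i^*K_i^*),\qquad G=K(v)+\kappa F\kappa.
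\]
Property (3) is clear. Along its two kinds of edges $N^2$ changes by at most $1$ and $C+\sqrt{|y|}$ respectively, so $N$ has bounded increments.

Let $\tilde\mu=\mu+\theta(|u|)u$, where $\theta(t)=\min(1,(2-t)_+)$. At both ends of an edge of $\kappa F\kappa$ we have $\tilde\mu=w(y)$, so the increment is zero. Along a lattice edge the increment is zero unless the edge meets $\Omega$. In that case it is $O(\rho(|y|)/|y|)=O(N^{-3/2})$. This proves (4).

The increments of $u$ are bounded. They tend to $0$ along $\tau_i$ as $|y|\to\infty$, and along $F$ as $\ell\to\infty$. If one of $|y|,\ell$ tends to infinity while the other stays bounded, then $|u|\to\infty$. Hence $v$ is slow along the $\tau_i$ and $F$, and commutes with them mod $J$. Modulo $J$ the $K_i$ are therefore commuting normal operators with $|K_i|\ge|v_i|$, and
\[
G^2\equiv\sum_iK_i^*K_i+\kappa^4\ge|v|^2+(1-|v|)^4\ge c>0,\qquad[F,G]_+\equiv2\kappa^2\ge0.
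\]
The commutators $[v_i,a]$ vanish under the first hypothesis on $A$. Under the second they are compact, by the argument just used for $F$. Also $\kappa[F,a]\kappa$ is compact, because each $\kappa(\cdot,s)$ has finite support. So $G$ is elliptic.

For fixed $s$ we have $v(y,s)-y/|y|\to0$ as $y\to\infty$. So for each basis vector $\xi\in H_0$, the map $T_\xi$ intertwines $K^0=K(y/|y|)$ and $G$ modulo compacts. The Connes--Skandalis criterion gives $[G]=\operatorname{ind}(K^0)[F]$.

To find the index, deform $y/|y|$ linearly to the function with coordinates $\max(-1,\min(1,\delta y_i))$. Off a finite set, every $v$ on this path has $|v|\ge m^{-1/2}$ and increments at most $\delta$. The computation above gives $K(v)^2\ge1/m-O(\delta)$ modulo compacts, so for small $\delta$ the path is Fredholm. Its endpoint is the graded product of $m$ operators on $\ell^2(\Z)$. Each is a finite rank perturbation of the direct sum of an identity and a unilateral shift. Thus $\operatorname{ind}K^0=\pm1$.
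\end{proof}

\begin{lemma}[Perturbation]\label{pert}
Let $\sigma$ be a nondegenerate representation of $A$. Let $M=\sigma(A)''$, let $M_c$ be the set of compact operators in $M$, and let $M_0\subseteq M_c$ be dense. Suppose that $E:M\to M$ is bounded, linear and weak$^*$-continuous, and that $1-E$ maps both $\sigma(A)$ and $M_c$ into $M_c$. Then $\{a:\sigma(a)\in E(M)+M_0\}$ is dense in $A$.
\end{lemma}

\begin{proof}
Let $T_0\in M_c$. By Kaplansky's theorem, $T_0$ is a weak$^*$ limit of operators $\sigma(b)$ with $\|b\|\le\|T_0\|$. The compact operators $(1-E)(T_0-\sigma(b))$ then tend to $0$ weakly in the Banach space of compact operators. By Mazur's theorem there is $b_0$ with $\|b_0\|\le\|T_0\|$ such that $T_1=(1-E)(T_0-\sigma(b_0))$ has norm at most $\|T_0\|/2$. Iterate, and sum the identities
\[
T_j-T_{j+1}=\sigma(b_j)+E(T_j-\sigma(b_j)).
\]
We obtain $T_0\in\sigma(b)+E(M)$ with $\|b\|\le2\|T_0\|$. Given $a\in A$, choose $T_0$ of small norm with $(1-E)\sigma(a)-T_0\in M_0$. Then $\sigma(a-b)\in E(M)+M_0$.
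\end{proof}

\section{Discrete models for proper actions}\label{models}

Let $\Gamma$ act properly and cocompactly on a locally compact, separable, metrizable, locally path-connected space $Y$, with $Y/\Gamma$ finite-dimensional. Fix a proper invariant metric, and an invariant map $\lambda:Y\to\R^n$ that embeds $Y/\Gamma$. Let $\mathcal A$ be an equivariant Azumaya bundle. Splitting $Y$ if necessary, we assume that its fibre is $M_r(\C)$.

Let $S$ be a free $\Gamma$-set and $z:S\to Y$ an equivariant map. Choose equivariant identifications $\mathcal A_{z(s)}\cong M_r(\C)$. These give a representation of $A=C_0(Y,\mathcal A)\rtimes\Gamma$ on $\ell^2(S)\otimes\C^r$, and we also use its finite multiples. The \emph{length} of an edge $(s,s')$ is $d(z(s),z(s'))$.

Fix $c\in C_c(Y)$ with $c\geq0$ and $\sum_g(gc)^2=1$. If $T$ is invariant with edges of bounded length, then $T=\sum_gg(c^2T)g^{-1}$, and the terms have bounded overlap. Truncating $c^2T$ shows that, for any invariant weight,
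\begin{equation}\label{inJ}
\text{such a $T$ belongs to $J$ if it is locally compact.}
\end{equation}

\begin{prop}\label{model}
Every class in $K^*(A)$ is represented by an invariant elliptic operator $G$, for some $z:S\to Y$ and some invariant weight $N$, such that:
\begin{enumerate}
\item the number of orbits in $\{N\le R\}$ is bounded by a polynomial in $R$;
\item $N$ has bounded increments along $G$, and the lengths of the edges are bounded and tend to $0$ as $N\to\infty$;
\item some bounded invariant $\tilde\lambda:S\to\R^n$ has increments $O(N^{-3/2})$ and satisfies $\tilde\lambda-\lambda\circ z\to0$ as $N\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a sequence $(z_j)_{j\ge1}$ that is dense in a compact set meeting every orbit, with each term repeated infinitely often. Put $S_0=\N\times\Gamma$, $z(j,g)=gz_j$ and $\ell(j,g)=j$. The resulting representation has infinite multiplicity, and it is faithful because the action is proper. By Paschke duality \cite[Chapters 5 and 8]{HR}, every class is given by a self-adjoint $F$ on any such representation, doubled in the even case. Replacing $F$ by its locally compact perturbation $\sum_gg(cFc)g^{-1}$, we make it invariant with edges of bounded length.

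For $k\geq1$ let $F_k=\sum_i\varphi_iF\varphi_i$, where $\sum\varphi_i^2=1$ is an invariant partition of unity so fine that $z$ and $\lambda\circ z$ move by at most $1/k$ along $F_k$. By \eqref{inJ}, the operators $F^2-1$, $F-F_k$ and $F1_{\ell\le R}$ lie in $J$. Choose integers $0=R_1<R_2<\cdots$ such that, for $k\ge2$,
\[
\|1_{\ell>R_{k+1}}F1_{\ell\le R_k}\|\le2^{-k},\qquad\|(F-F_k)1_{\ell>R_k}\|\le2^{-k}.
\]
With $P_k=1_{R_k<\ell\le R_{k+1}}$ we have $F\equiv\sum_{|k-l|\le1}P_kF_{\min(k,l)}P_l$, and we replace $F$ by this sum. Put $h=3+\sqrt k$ on the $k$th block. Then $\mu=h\cdot(\lambda\circ z,1)$ has increments $O(k^{-1/2})$ along $F$, and it commutes with $A$.

Apply Lemma \ref{sub}, starting from the opposite class if the sign requires it, and put $z(y,s)=z(s)$. This gives (1) and (2). Write $\tilde\mu=\tilde h\cdot(\tilde\lambda,1)$. Then $\tilde h\ge h-2\geq1$ and $|\tilde\lambda-\lambda\circ z|\le C1_\Omega/h$, which gives (3).
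\end{proof}

We may \emph{slide} the points $z(s)$ equivariantly along short paths whose diameters tend to $0$ as $N\to\infty$. The fibres of $\mathcal A$ are transported using finitely many local trivializations and their translates. By uniform continuity this changes the representation continuously and by compact operators. So it preserves the class $[G]$ and properties (1)--(3).

Call a bounded continuous function $f$ on $Y$ \emph{regular} if $f\circ z$ has increments $O(1/N)$ along $G$. Regular functions form a $\Gamma$-invariant $*$-algebra, closed under Lipschitz functional calculus.

\begin{lemma}\label{dense}
Let $W=Y$, or let $Y=W\times Z$ with the diagonal action, where $W$ is a finite CW-complex on which $\Gamma$ acts through a finite group. After sliding, the regular functions in $C_c(W)$ are dense in $C_0(W)$.
\end{lemma}

\begin{proof}
The space $Q=W/\Gamma$ has finitely many isolated points. Their indicator functions are regular by (2), so we may disregard them. Slide so that $S/\Gamma\to Q$ is injective. Then $C(Q)$ acts on $\ell^2(S/\Gamma)$ with weak closure $M=\ell^\infty(S/\Gamma)$, and $M_c=c_0(S/\Gamma)$.

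The map $\Psi=(\log N)\cdot(\tilde\lambda,1):S/\Gamma\to\R^{n+1}$ is proper and has increments $O(1/N)$. Let $(\psi_\nu)_{\nu\in\Z^{n+1}}$ be the partition of unity by products of tent functions. Whenever $\psi_\nu\circ\Psi\ne0$, choose $s_\nu$ in its support, and set
\[
Ef=\sum_\nu f(s_\nu)\,\psi_\nu\circ\Psi\qquad(f\in M).
\]
This map is weak$^*$-continuous and preserves $c_0$, and each $Ef$ has increments $O(1/N)$. If $\psi_\nu(\Psi(s))\ne0$, then $N(s)$ and $N(s_\nu)$ are comparable and $|\tilde\lambda(s)-\tilde\lambda(s_\nu)|=O(1/\log N(s))$. By (3), $1-E$ therefore maps $C(Q)$ into $c_0$. Lemma \ref{pert}, with $M_0$ the finitely supported functions, shows that regular functions are dense in $C(Q)$.

Now let $U\subseteq W$ be a small ball for an invariant metric, at positive distance from its other translates. By functional calculus there is a regular invariant $f$ supported in $\Gamma U$ and nonzero at the centre of $U$. By (2), $1_Uf$ is regular. The Stone--Weierstrass theorem finishes the proof.
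\end{proof}

\section{Proofs of the theorems}\label{proofs}

\subsection{Proof of Theorem \ref{proper}}

Apply Proposition \ref{model}, and Lemma \ref{dense} with $W=Y$. If $\mathcal A=\C$, then Lemma \ref{lift} applies to the generators $fg$ with $f\in C_c(Y)$ regular and $g\in\Gamma$. Indeed, $[G,fg]N=[G,f]Ng$ is bounded by Lemma \ref{bern}. The trace condition follows from (1), since boundedly many points of each orbit of $S$ lie over the support of $f$.

For general $\mathcal A$ we first choose regular frames. The space $Y$ is $\Gamma$-homotopy equivalent to a proper $\Gamma$-finite simplicial complex $Y_0$. So $\mathcal A\cong p^*\mathcal A_0$ for a $\Gamma$-map $p:Y\to Y_0$, of which only the homotopy class matters. Approximating its gluing maps, we give $\mathcal A_0$ an invariant locally finite family of trivializations with locally Lipschitz transition functions. Next, approximate the barycentric coordinates of $p$ by nonnegative regular functions with smaller supports. Average these over the finite stabilizers, translate and normalize. This replaces $p$ by a linearly homotopic $\Gamma$-map with regular coordinates.

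We obtain an invariant locally finite cover $(U_i)$ of $Y$ and matrix units $e^i_{kl}$ for $\mathcal A|_{U_i}$, whose transition functions agree on compact sets with regular functions. Choose an invariant family of real regular $\varphi_i\in C_c(U_i)$ with $\sum\varphi_i^2=1$. For $\omega\in U(r)$ let $\omega_i=\sum\omega_{kl}e^i_{kl}$, and set
\[
G'=\sum_i\varphi_i\Big(\int_{U(r)}\omega_iG\omega_i^*\,d\omega\Big)\varphi_i.
\]
Then $G'$ is invariant, its edges are edges of $G$, and $G'\equiv G$ by \eqref{inJ}. Its $i$th term commutes with all $e^i_{kl}$.

Let $a=fe^j_{kl}$ with $f\in C_c(U_j)$ regular. Only finitely many terms contribute to $[G',a]$. On the support of $\varphi_i$, the section $a$ has regular coefficients in the $i$th frame. Hence $[G',a]N$ is bounded, and Lemma \ref{lift} applies to the generators $ag$ and their adjoints.

Taking $Y=X\times Z$ gives (A1). Since $\beta\otimes\alpha=\gamma$ and $\alpha\otimes\beta=1$, multiplication by $\alpha$ is an isomorphism from $\gamma K^*(C(X)\rtimes\Gamma)$ onto the group in (A1). This gives (A2).\qed

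\subsection{Proof of Theorem \ref{counter}}

The Dirac class of $\T^2$ is determined by its pairing with vector bundles, which is the degree. It is therefore invariant. By the Pimsner--Voiculescu sequence it is the restriction of some $x\in K^0(C(\T^2)\rtimes\Z)$.

Suppose that $x$ is represented by a triple as in the statement. Its bounded transform has commutators in a Schatten class $\mathcal L^p$ \cite[Theorem 2.2]{FGM}. After the usual doubling with the zero representation, we get a representative with $F=F^*$ and $F^2=1$ that has the same property.

For a projection $e$, the commutator $[F,e]$ is isometric on the kernel of $eFe$ in $eH$. Hence
\begin{equation}\label{ind}
|\langle[e],x\rangle|\le\|[F,e]\|_p^p.
\end{equation}
By holomorphic functional calculus there is a unitary $U\in C(\T^2)$, homotopic to the first coordinate, with $[F,U]\in\mathcal L^p$. Put $U_n=u^nUu^{-n}$. The Leibniz rule gives $\|[F,U_n]\|_p=O(n)$. Let $b\in M_2(C^\infty(\T^2))$ be a projection of degree one, and let
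\[
e_n=b(U,U_n)=\sum_{j,k}\hat b(j,k)U^jU_n^k.
\]
Since $\hat b$ decays rapidly, $\|[F,e_n]\|_p=O(n)$. But $\langle[e_n],x\rangle$ is, up to sign, the degree of $(U,U_n):\T^2\to\T^2$. In absolute value this is the off-diagonal entry of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^n$, which grows exponentially. This contradicts \eqref{ind}.

The hypotheses of (A3) hold with $Z=\R$, $V(t)=t$, $m=1$ and $\gamma=1$. Suppose that its conclusion holds for $x\neq0$, with operator $D$. As $[D,u]$ is bounded, the principal symbol of $D$, and so the metric on $\T^2\times\R$, is invariant. For a nontrivial character $f$ of $\T^2$, the finite number $\|[D,u^nfu^{-n}]\|=\sup|d(u^nfu^{-n})|$ is then independent of $n$. But these differentials are unbounded already on $\T^2\times\{0\}$.\qed

\subsection{Proof of Theorem \ref{nil}(a) and (b)}

By Malcev's theorem, $\Gamma$ maps with finite kernel onto a cocompact lattice in a simply connected nilpotent Lie group $Z$. Identify $Z$ with $\R^d$ by exponential coordinates adapted to the lower central series. Let $w_i$ be their weights, and let $\delta_r$ multiply the $i$th coordinate by $r^{w_i}$. Define a homeomorphism $V:Z\to\R^d$ by $V(\delta_r\zeta)=r\zeta$ for $|\zeta|=1$.

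By the Baker--Campbell--Hausdorff formula, the $i$th coordinates of $g\zeta-\zeta$ and $\zeta g-\zeta$ are polynomials in $\zeta$ of weighted degree less than $w_i$. For large $r=|V(\zeta)|$, the map $\delta_{1/r}$ thus takes $\zeta$, $g\zeta$ and $\zeta g$ to within $O(1/r)$ of one point of the unit sphere, near which $V$ is smooth. Hence
\begin{equation}\label{V}
|V(g\zeta)-V(\zeta)|+|V(\zeta g)-V(\zeta)|\le C\quad\text{for $g$ in a compact set.}
\end{equation}
So Clifford multiplication $b=\mathsf c(V)/(1+|V|)$ defines a class $\beta\in KK^Z_d(\C,C_0(Z))$. Let $\alpha$ be the class of the left-invariant Dirac operator. Kasparov proved that, for a connected amenable Lie group, restriction of equivariant $KK$-theory to a maximal compact subgroup is an isomorphism \cite[Section 5]{Ka}. Here that subgroup is trivial, so $\beta\otimes\alpha=\pm1$ by Bott periodicity. Every class in $K^*(C(X)\rtimes\Gamma)$ is therefore $\beta\otimes[G]$, with $G$ as in Proposition \ref{model} for $Y=X\times Z$.

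We claim that, after sliding, there is $k\ge0$ such that a dense $*$-subalgebra of $C(X)$ has increments
\begin{equation}\label{incr}
O\big((1+|V|)^k/N\big)
\end{equation}
along $G$. In case (a) this is Lemma \ref{dense}, with $k=0$. In case (b), $Y/\Gamma$ is a closed manifold. Use an invariant Riemannian metric and a smooth embedding $\lambda$. For large $N(s)$, project $\tilde\lambda(s)$ to the nearest point of $Y/\Gamma$ and slide $z(s)$ to the nearby lift of that point. The edges then have length $O(N^{-3/2})$. On the $g$-translate of a fixed compact subset of $Y$, a function $f\in\Lip(X)$ has Lipschitz constant $O(\Lip(g))$. Word length is polynomially bounded in $|V(g)|$, so \eqref{incr} follows.

On $H$ tensored with the spinors, put
\[
N_0=N^{1/(k+1)},\qquad L=N_0+|V|,\qquad t=(1-|V|/N_0)_+,\qquad\tilde G=tGt+\mathsf c(V)/L.
\]
We apply Lemma \ref{lift} to $\tilde G$ with the weight $L$. The sets $\{L\le R\}$ are finite and of polynomial size. By \eqref{V}, along $G$ and along each $g\in\Gamma$, the increments of $L$ are bounded and those of $t$ and $V/L$ are $O(1/L)$. As $G$ is invariant, $[\tilde G,g]L$ is bounded. Where $t\ne0$ the bound \eqref{incr} is $O(1/L)$, so $[\tilde G,f]L$ is bounded too. Each $t1_{N\le R}$ has finite rank, so modulo compacts
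\[
\tilde G^2=t^2G^2t^2+|V|^2/L^2\ge ct^4+|V|^2/L^2\ge c'>0.
\]
Thus $\tilde G$ is elliptic, and $[\tilde G]$ has a unital finitely summable unbounded representative.

It remains to identify this class. Over compact subsets of $Y$ we have $t\to1$ and $V/L\to0$ as $N\to\infty$. So $T_\xi$ intertwines $G$ and $\tilde G$ modulo compacts for compactly supported $\xi$. The function $b$ is slow along $G$ for the weight $L$, by \eqref{V} and because the edges shrink. Hence $[b,\tilde G]_+=2|V|^2/((1+|V|)L)\ge0$ modulo compacts. The Connes--Skandalis criterion gives $[\tilde G]=\beta\otimes[G]$.\qed

\subsection{Proof of Theorem \ref{nil}(c)}

Let $A=C(X)\rtimes\Gamma$. The points with free dense orbit form a dense $G_\delta$, so there are two distinct such orbits. Their regular representations $\sigma_\pm$ on $\ell^2(\Gamma)$ are irreducible and inequivalent. If $\sigma_\pm(a)$ is compact, the Fourier coefficients of $a$ tend to $0$ along a dense orbit. They then vanish, as $X$ has no isolated points, and $a=0$ by amenability.

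Represent a class by $F$ on the infinite multiple $\ell^2(\N\times\Gamma)$ of $\sigma_+$, doubled in the even case. Use the weight $\ell(j,g)=j+|g|$. As in Proposition \ref{model}, a compact perturbation makes $F$ tridiagonal for blocks $\{R_k<\ell\le R_{k+1}\}$. Apply Lemma \ref{sub} with $\mu=\sqrt k$ on the $k$th block. We get $(\pi,H,G)$, where $\pi$ and $H$ do not depend on the class. By polynomial growth some $N^{-q}$ is of trace class. By Lemma \ref{bern}, $[N,G]$ is bounded and $[N,\pi(a)]$ is compact for $a\in C(X)\rtimes_{\rm alg}\Gamma$.

By Voiculescu's theorem \cite[Chapter 3]{HR}, $\pi$ agrees modulo compacts with a representation $\sigma$ equivalent to $\sigma_+$ in the odd case, and to the graded sum $\sigma_+\oplus\sigma_-$ in the even case. Replacing $\pi$ by $\sigma$ does not change odd classes. It adds to all even classes one fixed class, the difference of the two quasihomomorphisms $(\sigma,\pi)$ on the even and odd parts of $H$. So every class is still of the form $[\sigma,H,G]$. Now $M=\sigma(A)''$ consists of all bounded operators, or of all even ones.

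Let $P_+,P_-,P_0$ be the positive, negative and kernel projections of the Fredholm operator $G$. By holomorphic functional calculus they preserve $\Dom N$ and have bounded commutators with $N$. So $N'=P_+NP_++P_-NP_-+P_0NP_0\geq1$ is a bounded perturbation of $N$. The operator $D=(P_+-P_-)N'$ is self-adjoint on $\Dom N$, has phase $P_+-P_-$, and has Schatten class resolvent.

Take $\phi\in C_c^\infty(\R)$ with integral $1$ and define $E:M\to M$ by
\[
E(T)=\sum_\pm P_\pm\Big(\int e^{itN}Te^{-itN}\phi(t)\,dt\Big)P_\pm.
\]
Each $E(T)$ commutes with $P_\pm$, preserves $\Dom N$ and has bounded commutator with $N$. So it has bounded commutator with $D$, as does each element of the set $M_0$ of finite matrices in $M$. The map $E$ is weak$^*$-continuous and preserves compact operators. Also $(1-E)\sigma(a)$ is compact, since $\sigma(a)-\pi(a)$, $[N,\pi(a)]$, $[P_\pm,\pi(a)]$ and $P_0$ are compact for a dense set of $a$. By Lemma \ref{pert}, $[D,\sigma(a)]$ is bounded on a dense $*$-subalgebra.\qed

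\section{Examples}\label{ex}

Rotations of the circle and unipotent automorphisms of tori satisfy Theorem \ref{nil}(b). All their classes are finitely summable on $\Lip(X)\rtimes_{\rm alg}\Z$. Theorem \ref{nil}(c) covers every minimal homeomorphism of an infinite compact metric space, whatever its dimension or entropy.

The automorphism in Theorem \ref{counter} has a dense orbit, which is necessarily free. Its class $x$ therefore has a finitely summable unbounded representative. However, no such unital representative has both $u$ and a dense subalgebra of $C(\T^2)$ in its algebra. The perturbation in Lemma \ref{pert} thus cannot be omitted from the proof of (c).

\end{document}
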